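\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\kk{{\cal K}}
\def\cv{{\cal V}}
\def\cg{{\cal G}}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\re{\mathop{\rm Re}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Pseudospectrum characterizes subspaces of $\ell_p$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent Let $X$ be a complex Banach space with the
compact approximation property. We prove that the non-strict
$\epsilon$-pseudospectrum of every bounded operator on $X$ is the union
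of the spectra of its perturbations of norm at most $\epsilon$ if and
only if, for some $1<p<\infty$, $X$ embeds almost isometrically into
$\ell_p$-direct sums of finite dimensional spaces. This also classifies
the $V$-spaces of Khatskevich, Ostrovskii and Shulman which have the
compact approximation property. The version of the theorem in which the
equality is required on all closed subspaces holds for arbitrary Banach
spaces.
\end{abstract}

\small
\noindent{\bf MSC:} \ 47A10, 47A30, 46B04, 46B28

\noindent{\bf Keywords:} \ Pseudospectrum, norm attaining operators,
$V$-spaces, property $(M)$
\normalsize

\section{Introduction}

Banach spaces in this article are non-zero, and the scalar field $\K$ is
$\R$ or $\C$. We write $\R_+=[0,\infty)$. The symbols $L(X)$ and $\kk(X)$
denote the bounded and the compact operators on $X$, and $\|T\|_e$ is the
distance from $T$ to $\kk(X)$. For $f\in X^*$ and $v\in X$, $f\otimes v$
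is the operator $x\mapsto f(x)v$. An operator $T$ {\it attains its norm}
if $\|Tx\|=\|T\|$ for some unit vector $x$. The space $X$ has the {\it
compact approximation property} (CAP) if the identity can be approximated
by compact operators uniformly on each compact set. Every space with the
approximation property, in particular every space with a basis, has the
CAP.

For an operator $T$ on a complex Banach space and $\epsilon>0$, let
$$
\Sigma_\epsilon(T)=\{z\in\C:\|(T-zI)^{-1}\|\geq\epsilon^{-1}\}
$$
be the non-strict {\it pseudospectrum}, the norm being infinite for $z$ in
the spectrum $\sigma(T)$. Consider the equality
\begin{equation}\label{ps}
\Sigma_\epsilon(T)=\bigcup_{\|B\|\leq\epsilon}\sigma(T+B).
\end{equation}
Its analogue with strict inequalities is true in every Banach space, and
the inclusion $\supseteq$ in (\ref{ps}) follows from the Neumann series.
The opposite inclusion depends on the geometry of the space. It holds in
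Hilbert spaces by a result of Finck and Ehrhardt, see \cite{RS}, while
Shargorodsky \cite{Sha} found counterexamples on $\ell_1$ and on a
reflexive space. Shkarin \cite{Shk} proved (\ref{ps}) for all bounded
operators on $\ell_p$-direct sums of finite dimensional spaces,
$1<p<\infty$. He also showed that it can fail for a rank one operator on a
renormed Hilbert space. The problem behind these results is the following.

\begin{question}\label{q1} On which Banach spaces does $(\ref{ps})$ hold for
all bounded operators and all $\epsilon>0$?
\end{question}

The question can be stated for both fields. Recall that the distance from an
invertible $T$ to the set of non-invertible operators is $\|T^{-1}\|^{-1}$.

\medskip

{\bf Definition 1.} \ A Banach space $X$ is in the class $\cv$ if for every
invertible $T\in L(X)$ there is $B\in L(X)$ with $\|B\|=\|T^{-1}\|^{-1}$ such
that $T-B$ is non-invertible.

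\medskip

Applying the definition to $T-zI$, we see that (\ref{ps}) always holds on a
complex space from $\cv$. The converse is the case $z=0$,
$\epsilon=\|T^{-1}\|^{-1}$ of (\ref{ps}). Moreover, since
$(T-B)T^{-1}=I-BT^{-1}$, we have $X\in\cv$ if and only if each invertible
$S\in L(X)$ satisfies the condition
\begin{equation}\label{V}
\|S\|I-AS\ \text{ is non-invertible for some $A\in L(X)$ with $\|A\|=1$.}
\end{equation}
For $\K=\C$, (\ref{V}) says that $\|S\|$ is the maximum of the spectral radii of
$SA$ over $\|A\|=1$. Spaces on which all operators have this property were
introduced by Khatskevich, Ostrovskii and Shulman \cite{KOS} under the name of
{\it $V$-spaces}. They proved that $\ell_p$-direct sums of sequences of finite
dimensional spaces are $V$-spaces for $1<p<\infty$. Ostrovskii \cite{O}
treated subspaces of $\ell_p$, and proved that a $V$-space with a symmetric
basis is isometric to one of these spaces $\ell_p$. To our knowledge this is
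the only classification available so far. As observed in \cite{JMR}, his
argument uses only the compact perturbation property, which says that $T+K$
attains its norm whenever $K$ is compact and $\|T+K\|>\|T\|$. For general
spaces that property is much weaker than membership in $\cv$, see
Section~\ref{rem}; it is studied in \cite{GMPZ,HK,JMR}.

The next definition is taken from \cite{Shk}. It amounts to reflexivity
together with property $(m_p)$ of Kalton and Werner \cite{KW}.

\medskip

{\bf Definition 2.} \ For $1<p<\infty$, a reflexive Banach space $X$ is a
{\it $p$-space} if
$$
\|x+u_n\|^p-\|x\|^p-\|u_n\|^p\to0
$$
for each $x\in X$ and each weakly null sequence $\{u_n\}$ in $X$.

\medskip

Our main result answers Question~\ref{q1} for all spaces with the CAP. No
symmetry, basis, separability or reflexivity is assumed.

\begin{theorem}\label{main} For a Banach space $X$ with the CAP, the following
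are equivalent:
\begin{itemize}
\item[\rm(\ref{main}.1)] $X\in\cv;$
\item[\rm(\ref{main}.2)] every $S\in L(X)$ satisfies $(\ref{V});$
\item[\rm(\ref{main}.3)] $X$ is a $p$-space for some $p\in(1,\infty);$
\item[\rm(\ref{main}.4)] there is $p\in(1,\infty)$ such that, for each
$\epsilon>0$, $X$ is $(1+\epsilon)$-isomorphic to a subspace of an
$\ell_p$-direct sum of finite dimensional spaces.
\end{itemize}
If $\K=\C$, they are also equivalent to
\begin{itemize}
\item[\rm(\ref{main}.5)] $(\ref{ps})$ holds for all $T\in L(X)$ and
$\epsilon>0$.
\end{itemize}
\end{theorem}

The substance of the theorem is the implication
$(\ref{main}.1)\Longrightarrow(\ref{main}.3)$. The CAP is used nowhere else,
and it is not needed if subspaces are taken into account.

\begin{theorem}\label{her} Let $X$ be an arbitrary Banach space. All non-zero
closed subspaces of $X$ belong to $\cv$ if and only if $X$ is a $p$-space for
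some $p\in(1,\infty)$.
\end{theorem}

The sufficiency parts of both theorems come from the next proposition. Its
proof adapts the gliding hump argument of \cite[Theorem~1.5]{Shk}.

\begin{proposition}\label{suff} Every bounded operator on a $p$-space satisfies
$(\ref{V})$. On a complex $p$-space, $(\ref{ps})$ holds for every closed
operator $T$.
\end{proposition}

For separable spaces the following statement is a theorem of Kalton and Werner
\cite{KW}. We only remove the separability assumption.

\begin{proposition}\label{emb} Let $1<p<\infty$. A Banach space is a $p$-space
if and only if, for each $\epsilon>0$, it is $(1+\epsilon)$-isomorphic to a
subspace of an $\ell_p$-direct sum of finite dimensional spaces.
\end{proposition}

Theorem~\ref{main} also settles the isomorphic form of Question~\ref{q1}.

\begin{corollary}\label{iso} A Banach space with the CAP belongs to $\cv$ under
some equivalent norm if and only if it is isomorphic to a subspace of an
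$\ell_p$-direct sum of finite dimensional spaces for some $p\in(1,\infty)$.
\end{corollary}

Every infinite dimensional closed subspace of such an $\ell_p$-sum contains a
copy of $\ell_p$. Hence (\ref{ps}) fails for some operator and some $\epsilon$
under {\it every} equivalent norm on Tsirelson's space and, for $1<p<\infty$,
$p\neq2$, on $L_p[0,1]$, on the Hardy space $H^p$ and on the Schatten class
$S_p$. In contrast, the Bergman spaces with $1<p<\infty$ are $p$-spaces by the
Brezis--Lieb lemma \cite{BL}, so (\ref{ps}) always holds there.

The proof of necessity has three parts. In Section~\ref{sM} we show that a space
from $\cv$ with the CAP is reflexive and has Kalton's property $(M)$. In
Section~\ref{sT} we find weakly null sequences in $X$ and $X^*$ which behave as
in $\ell_q$ and $\ell_r$, with $\frac1q+\frac1r\leq1$. In Section~\ref{sW} we use
them to build a non-compact operator which moves one block of a vector past
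another. The order of the blocks has a negligible effect on small weakly null
perturbations of a unit vector, so this operator is almost contractive on such
perturbations. Condition (\ref{V}) forces its essential norm to be almost at
most $1$, and this yields the $\ell_q$-formula for all weakly null sequences.

\section{$p$-spaces}

\begin{lemma}\label{norming} Let $X$ be reflexive, $1<p<\infty$ and let $y_n\in
X$ satisfy $\|y+y_n\|^p\to\|y\|^p+1$ for each $y\in X$. If $g_n\in X^*$,
$\|g_n\|=1$ and $g_n(y_n)\to1$, then $\{g_n\}$ is weakly null.
\end{lemma}

\begin{proof} For $\|y\|=1$ and $t>0$ we have $t\re g_n(y)\leq\|ty+y_n\|-\re
g_n(y_n)$. Thus $\limsup\re g_n(y)\leq((1+t^p)^{1/p}-1)/t$, which tends to $0$
as $t\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{suff}}

We may assume that $\|S\|=1$. If $\|Sx\|=\|x\|=1$, take $A=g\otimes x$, where
$\|g\|=g(Sx)=1$. Then $ASx=x$.

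Suppose that $S$ does not attain its norm. Choose unit vectors $x_n$ converging
weakly to some $x$, with $\|Sx_n\|\to1$ and $\|x_n-x\|\to\theta$. By
Definition~2, $\|x\|^p+\theta^p=1\leq\|Sx\|^p+\theta^p$. So $\|Sx\|=\|x\|$, and
therefore $x=0$. Put $y_n=Sx_n$ and choose unit functionals $g_n$ with
$g_n(y_n)=\|y_n\|$. They are weakly null by Lemma~\ref{norming}. For
$K\in\kk(X)$ and $\lambda>0$,
\begin{equation}\label{glue0}
\limsup_{n\to\infty}\|K+\lambda g_n\otimes x_n\|\leq\max\{\|K\|,\lambda\}.
\end{equation}
Indeed, after passing to a subsequence, any sequence of unit vectors has the
form $z+u_n$ with $\{u_n\}$ weakly null. Its images are $Kz+\lambda
g_n(u_n)x_n+o(1)$. The $p$-th powers of their norms are at most
$\|K\|^p\|z\|^p+\lambda^p\|u_n\|^p+o(1)$, while $\|z\|^p+\|u_n\|^p\to1$.

By (\ref{glue0}) we can select a subsequence, which we relabel, such that all
partial sums of $\sum(1-2^{-n})g_n\otimes x_n$ have norm less than $1$ and
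$|g_n(y_k)|\leq2^{-n-k}$ for $n\neq k$. Let $A$ be a cluster point of these sums
in the weak operator topology. Then $\|A\|\leq1$ and
$ASx_k-x_k=Ay_k-x_k\to0$. This proves (\ref{V}).

Finally, let $T$ be closed and $z\in\Sigma_\epsilon(T)\setminus\sigma(T)$. Apply
(\ref{V}) to $S=(T-zI)^{-1}$ and put $B=A/\|S\|$. Then $\|B\|\leq\epsilon$, and
$T-B-zI=(I-BS)(T-zI)$ does not map the domain of $T$ bijectively onto $X$.

\subsection{Proof of Proposition~\ref{emb}}

Closed subspaces of $\ell_p$-direct sums of finite dimensional spaces are
$p$-spaces \cite[Proposition~1.4]{Shk}. Letting $\epsilon\to0$ gives the `if'
part. The converse for separable spaces is in \cite{KW}. (The complex case
reduces to the real one: if $J$ is a real-linear embedding, send $x$ to the
function $\theta\mapsto J(e^{i\theta}x)$ with the $L_p$-norm over the circle.) It
remains to show that every $p$-space $X$ is an $\ell_p$-direct sum of separable
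subspaces.

For $x\in X$ and a positive integer $k$, the set
$$
\bigl\{u:\|u\|\leq k,\ \bigl|\|x+u\|^p-\|x\|^p-\|u\|^p\bigr|\geq1/k\bigr\}
$$
contains no weakly null sequence. In a reflexive space each point of the weak
closure of a bounded set is a weak limit of a sequence from that set. So our set
misses a weak neighborhood of $0$. Consequently, there is a countable
$F_x\subset X^*$ such that $\|x+u\|^p=\|x\|^p+\|u\|^p$ whenever $F_x$ annihilates
$u$.

By enlarging countable subsets of $X$ and $X^*$ alternately, we get separable
closed subspaces $Y\neq\{0\}$ of $X$ and $G$ of $X^*$ such that $F_x\subset G$ for
all $x$ in a dense subset of $Y$, and $\|g|_Y\|=\|g\|$ for $g\in G$. Let
$G_\perp\subset X$ be the annihilator of $G$. Then $Y+G_\perp$ is the
$\ell_p$-direct sum of $Y$ and $G_\perp$, and in particular is closed. A
functional vanishing on it belongs to $G$ by reflexivity, and so is zero. Hence
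$X=Y\oplus_pG_\perp$.

We iterate this transfinitely. Put $X_0=X$, $X_\alpha=Y_\alpha\oplus_pX_{\alpha+1}$
with $Y_\alpha$ separable and non-zero, and take intersections at limit ordinals.
By induction, each $x\in X$ decomposes as $\sum_{\beta<\alpha}y_\beta+x_\alpha$
with $y_\beta\in Y_\beta$, $x_\alpha\in X_\alpha$ and
$\|x\|^p=\sum_{\beta<\alpha}\|y_\beta\|^p+\|x_\alpha\|^p$. At a limit ordinal the
series converges because $\sum\|y_\beta\|^p\leq\|x\|^p$, and the identities pass to
the limit. Eventually $X_\alpha=\{0\}$, which completes the proof.

\section{Reflexivity and property $(M)$}\label{sM}

\begin{lemma}\label{alt} Let $X\in\cv$ and let $S\in L(X)$ be invertible. Then there
are $A\in L(X)$ and $z_n\in X$ with $\|A\|=\|z_n\|=1$ and
\begin{equation}\label{eig}
ASz_n-\|S\|z_n\to0.
\end{equation}
If $S$ does not attain its norm, then $\{z_n\}$ has no non-zero weak cluster point.
If in addition $X$ is reflexive, then $\{z_n\}$ is weakly null and $\|S\|=\|S\|_e$.
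\end{lemma}

\begin{proof} Take $A$ from (\ref{V}). The non-invertible operator $\|S\|I-AS$ is the
limit of the invertible operators $\|S\|I-tAS$ as $t\uparrow1$. So it is not bounded
below, which gives (\ref{eig}). A weak cluster point $z$ of $\{z_n\}$ satisfies
$ASz=\|S\|z$, whence $\|Sz\|=\|S\|\|z\|$. Finally, if $\{z_n\}$ is weakly null, then
$\|S\|\leq\liminf\|Sz_n\|\leq\|S\|_e$.
\end{proof}

Only invertible operators are at our disposal, so the theorem of James does not
apply directly. We reach it by a symmetrization similar to the one used by Jim\'enez
Sevilla and Moreno \cite{JM}.

\begin{lemma}\label{refl} Every $X\in\cv$ is reflexive.
\end{lemma}

\begin{proof} First, an invertible $S=I+K$ with $K\in\kk(X)$ and $\|S\|>1$ attains its
norm. Indeed, (\ref{eig}) reads $(\|S\|I-A)z_n=AKz_n+o(1)$, and $\|S\|I-A$ is
invertible. So $\{z_n\}$ has a norm convergent subsequence.

Fix $y\in X$ and $f\in X^*$ with $\|y\|=\|f\|=f(y)=1$. Let $Z=X/\K y$ and identify $Z^*$
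with the annihilator of $y$. For $h\in Z^*$, the operator $S_h=I+(f+h)\otimes y$ is
invertible, and $\|S_0\|=2$. The set
$$
C=\{h\in Z^*:\|S_h\|\leq3,\ \|S_{-h}\|\leq3\}
$$
is convex, symmetric, bounded and weak$^*$ closed, and it contains the unit ball. Hence
it is the dual ball of an equivalent norm on $Z$, regarded as a real space with the
pairing $\re h(z)$.

Let $h$ be a boundary point of $C$. Changing the sign if necessary, we have $\|S_h\|=3$.
So $g(S_hx)=3$ for some unit vectors $x\in X$ and $g\in X^*$. Let $z\in Z$ be the class of
$g(y)x$. Since $\re g(S_{h'}x)=\re g(S_0x)+\re h'(z)$, we have
$$
\max_{h'\in C}\re h'(z)=\re h(z)\geq1.
$$
Thus $h$ attains its new norm. By the theorem of James, $Z$ is reflexive, and so is $X$.
\end{proof}

For reflexive $X$, every operator on $X^*$ is an adjoint. Therefore $X\in\cv$ implies
$X^*\in\cv$.

We say that operators converge {\it $*$-strongly} if both they and their adjoints converge
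strongly.

\begin{lemma}\label{proj} Let $X$ be reflexive with the CAP and let $E\subset X$, $F\subset
X^*$ be countable. There are a norm one projection $Q$ with separable range and compact
contractions $K_n=QK_nQ$ such that $Q$ fixes the points of $E$, $Q^*$ fixes the points of $F$
and $K_n\to Q$ $*$-strongly. In particular, $X^*$ has the CAP.
\end{lemma}

\begin{proof} The existence of $Q$ in any reflexive space is a theorem of Lindenstrauss
\cite{Lin}. The space $Y=QX$ has the CAP. Cho and Johnson \cite{CJ} proved that on a separable
reflexive space with the CAP the identity is the strong limit of a sequence of compact
contractions. By reflexivity their adjoints converge to the identity in the weak operator
topology. Since $Y^*$ is separable, Mazur's theorem provides convex combinations which converge
$*$-strongly. It remains to compose them with $Q$.
\end{proof}

By a {\it convex series} of a bounded sequence $\{T_n\}$ we mean a sum $\sum\lambda_nT_n$ with
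$\lambda_n\geq0$ and $\sum\lambda_n=1$. Simons' inequality \cite{Sim} states that if $\{F_n\}$ is a
uniformly bounded sequence of real functions on a set, and each of its convex series attains its
supremum, then $\sup\limsup_nF_n$ is at least the infimum of $\sup F$ over all convex series $F$.
Applying it to $F_n(x,g)=\re g(T_nx)$ on the product of the unit balls of $X$ and $X^*$, we obtain
the following fact.

\begin{lemma}\label{simons} Let $T_n\to T_\infty$ in the weak operator topology. If the norms of all
convex series of $\{T_n\}$ are bounded below by a number greater than $\|T_\infty\|$, then one of
these convex series does not attain its norm.
\end{lemma}

Following Kalton \cite{K}, we say that $X$ has {\it property $(M)$} if $\|x+u_n\|-\|y+u_n\|\to0$
whenever $\|x\|=\|y\|$ and $\{u_n\}$ is weakly null.

\begin{lemma}\label{M} If $X\in\cv$ has the CAP, then $X$ and $X^*$ have property $(M)$.
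\end{lemma}

\begin{proof} By Lemmas~\ref{refl} and~\ref{proj}, it suffices to deal with $X$, which we may assume
infinite dimensional. We first prove that if $z_n\to x$ and $g_n\to g$ weakly and
$\|z_n\|=\|g_n\|=g_n(z_n)=1$, then
\begin{equation}\label{state}
\re g(x)=\|g\|\|x\|.
\end{equation}
Suppose that $\|g\|\|x\|-\re g(x)=4\eta>0$. Choose unit vectors $h\in X^*$ and $w\in X$ with
$h(x)=\|x\|$ and $g(w)=\|g\|$, and put $R=h\otimes w$. Apply Lemma~\ref{proj} to
$E=\{x,w,z_1,z_2,\dots\}$ and $F=\{h\}$. We may assume that $\|K_mx-x\|\leq\eta$ for all $m$. The
operators
$$
T_m=3Q+R-K_m+\eta(I-Q)
$$
converge strongly to $2Q+R+\eta(I-Q)$, whose norm is at most $3+2\eta$. Each of their convex series
has the form $T=3Q+R-K+\eta(I-Q)$, where $K=QKQ$ is a compact contraction and $\|Kx-x\|\leq\eta$. Such
a $T$ is invertible, since $R=QRQ$ and $\|R-K\|\leq2$. Also $\|T\|_e\leq3+2\eta$, while
$$
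\|T\|\geq\lim_{n\to\infty}\re g_n(Tz_n)=3+\|g\|\|x\|-\re g(Kx)\geq3+3\eta.
$$
By Lemma~\ref{alt}, each such $T$ attains its norm. This contradicts Lemma~\ref{simons} and proves
(\ref{state}).

Now let $\|x_0\|=\|x_1\|=\rho>0$ and let $\{u_n\}$ be weakly null. Let $H$ be a real two dimensional
subspace containing $x_0$ and $x_1$. Every subsequence has a further subsequence along which
$\tau(x)=\lim\|x+u_n\|$ exists for all $x\in H$. We must show that $\tau(x_0)=\tau(x_1)$.

For a non-zero $x\in H$, let $g$ be a weak cluster point of unit functionals norming $x+u_n$. Then
$$
\tau(y)\geq\tau(x)+\re g(y-x)\quad\text{for all }y\in H,
$$
and (\ref{state}) gives $\re g(x)=\|g\|\|x\|$. Join $x_0$ to $x_1$ by a Lipschitz path $\gamma$ on the
sphere of radius $\rho$ in $H$. Let $t$ be an interior point at which $\gamma$ and $\tau\circ\gamma$
are differentiable, and take $g$ corresponding to $x=\gamma(t)$. The function
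$\tau\circ\gamma-\re g\circ\gamma$ has a minimum at $t$, and $\re g\circ\gamma$ has a maximum at $t$.
Hence $(\tau\circ\gamma)'(t)=0$. Being Lipschitz, $\tau\circ\gamma$ is constant.
\end{proof}

We shall often use three consequences of $(M)$, all going back to \cite{K}. For a weakly null
$\{u_n\}$,
\begin{align}
\|y+u_n\|&\leq\|x+u_n\|+\eta+o(1)&&\text{if $\eta\geq0$ and $\|y\|\leq\|x\|+\eta$},\label{M1}\\
\|x+\lambda u_n\|&\leq\|x+\mu u_n\|+o(1)&&\text{if $|\lambda|\leq|\mu|$},\label{M2}\\
\|x+Au_n\|&\leq\|x+u_n\|+o(1)&&\text{if $A\in L(X)$ and $\|A\|=1$}.\label{M3}
\end{align}
The first two follow from $(M)$ and the convexity of the norm. For the third, take $\eta>0$ and $y$
with $\|y\|=\|x\|\leq\|Ay\|+\eta$. Then $\|x+Au_n\|\leq\|A(y+u_n)\|+\eta+o(1)\leq\|x+u_n\|+\eta+o(1)$.

The next lemma belongs to the theory of $M$-ideals of compact operators \cite{K,KW}. We include a
proof of the form that we need.

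\begin{lemma}\label{cut} Let $Y$ be a separable reflexive space with the CAP and property $(M)$. There
are compact contractions $K_n\to I$ $*$-strongly such that
\begin{equation}\label{cuteq}
\limsup_{n\to\infty}\|K+I-K_n\|\leq\max\{1,\|K\|\}\quad\text{for each }K\in\kk(Y).
\end{equation}
\end{lemma}

\begin{proof} Start with the operators $K_n$ from Lemma~\ref{proj}, with $Q=I$. The space
${\cal L}=\kk(Y)+\K I$ is separable. Let $\Omega\subset{\cal L}^*$ be the weak$^*$ closure of the set of
functionals $T\mapsto g(Tx)$ with $\|x\|,\|g\|\leq1$. It is compact, metrizable and norming. Each
$\omega\in\Omega$ has the form $\omega(T)=\lim g_m(Tx_m)$, where $x_m\to x$ and $g_m\to g$ weakly in the
unit balls. Put $\lambda=\lim g_m(x_m-x)$. If $\|y\|\leq\|x\|$, then (\ref{M1}) gives
$$
|g(y)+\lambda|=\lim|g_m(y+x_m-x)|\leq1.
$$
Thus $\|g\|\|x\|+|\lambda|\leq1$, and for each compact $K$,
$$
\lim_{n\to\infty}|\omega(K+I-K_n)|=|g(Kx)+\lambda|\leq\max\{1,\|K\|\}.
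$$
Let $\{L_k\}$ be dense in $\kk(Y)$. The continuous functions
$$
F_n(\omega)=\sum_{k=1}^\infty2^{-k}\bigl(|\omega(L_k+I-K_n)|-\max\{1,\|L_k\|\}\bigr)_+
$$
are uniformly bounded and tend to zero pointwise, hence weakly in $C(\Omega)$. By Mazur's theorem,
suitable convex combinations of the tails of $\{F_n\}$ tend to zero uniformly. By convexity, the same
combinations of the $K_n$ satisfy (\ref{cuteq}) for each $L_k$, and therefore for each $K$.
\end{proof}

\section{Types in spaces with property $(M)$}\label{sT}

In this section $X$ is an infinite dimensional reflexive space with property $(M)$. A function
$N:\R_+^2\to\R_+$ is a {\it type} of $X$ if there is a weakly null sequence $\{u_n\}$, said to generate
$N$, such that
$$
\|x+\lambda u_n\|\to N(\|x\|,|\lambda|)\quad\text{for all }x\in X,\ \lambda\in\K.
$$
By $(M)$ and the Arzel\`a--Ascoli theorem, each weakly null sequence has a subsequence generating a type.
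Types are convex, positively homogeneous and non-decreasing in both variables, and $N(s,0)=s$. A type is
{\it normalized} if $N(0,1)=1$; it is then generated by unit vectors. We put
$$
N_q(s,t)=(s^q+t^q)^{1/q}\qquad\text{and}\qquad\phi_N(t)=N(1,t)-1.
$$
The function $\phi_N$ is convex and non-decreasing, and $\phi_N(0)=0$. Let $\Phi$ be the set of all these
functions.

It is known that one of the functions $N_q$ is a type \cite{K}. We need to control the exponent, and for
this we use an averaging argument modelled on the Lindenstrauss--Tzafriri theory of Orlicz sequence spaces
\cite[Section~4.a]{LT}.

\begin{proposition}\label{index} There is $q=q(X)\in[1,\infty)$ such that $N_q$ is a type of $X$ and, for
each $\beta>q$, there is $c_\beta>0$ with
\begin{equation}\label{low}
\phi_N(t)\geq c_\beta t^\beta\quad\text{for all normalized types $N$ and all $t\in[0,1]$.}
\end{equation}
\end{proposition}

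We begin with three operations on types.

(a) If $N$ is a type and $a>0$, then so is $N(s,at)$. Thus $\Phi$ is invariant under dilations of the
argument.

(b) If $N$ and $N'$ are types, then so is their {\it composition} $N'(N(s,t),t)$. It is generated by
$u_n+u'_{m(n)}$, where $\{u_n\}$ and $\{u'_n\}$ generate $N$ and $N'$, and $m(n)$ grows fast enough.

(c) A sequence of types whose values at $(1,1)$ are bounded has a subsequence converging locally uniformly
to a type. Indeed, these functions are equi-Lipschitz. All generating sequences lie in one separable
reflexive subspace, where bounded sets are weakly metrizable. So the limit is generated by a suitable
diagonal sequence.

If $N$ is the composition of $k$ types corresponding to $\phi_1,\dots,\phi_k\in\Phi$, then $N(1,t)=s_k$, where
$s_0=1$ and $s_i=s_{i-1}+s_{i-1}\phi_i(t/s_{i-1})$. Since $1\leq s_{i-1}\leq N(1,t)$, monotonicity and
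convexity yield
\begin{equation}\label{comp}
\sum_{i=1}^k\phi_i\Bigl(\frac{t}{N(1,t)}\Bigr)\leq\phi_N(t)\leq\sum_{i=1}^k\phi_i(t).
\end{equation}

\begin{lemma}\label{delta2} Each non-zero $\phi\in\Phi$ is positive on $(0,\infty)$. There is a constant $D$
such that $\phi(2t)\leq D\phi(t)$ for all $\phi\in\Phi$ and $t\geq0$.
\end{lemma}

\begin{proof} By (a), it suffices to consider $t=1$ in both statements. Let $\{u_n\}$ generate $N$ and let
$\phi_N(1)=0$. Then $N(s,1)\leq\max\{s,1\}$ for all $s$. So we can select a subsequence for which
$\|\sum_{i\leq k}\pm u_{n_i}\|<2$ for all $k$ and all signs. The series $\sum u_{n_i}$ is weakly unconditionally
Cauchy, and hence converges, because $X$ is reflexive. Therefore $N(0,1)=0$ and $\phi_N=0$.

Suppose that $\phi_k\in\Phi\setminus\{0\}$ and $\phi_k(2)/\phi_k(1)\to\infty$. The inequality $N(1,2)\leq2N(1,1)$
gives $\phi_k(2)\leq2\phi_k(1)+1$, so $\phi_k(1)\to0$. Put $n_k=\lceil1/\phi_k(2)\rceil$. Then $n_k\phi_k(1)\to0$
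and $n_k\phi_k(2)\geq1$. Let $N^{(k)}$ be the composition of $n_k$ copies of the type corresponding to $\phi_k$. The
upper estimate in (\ref{comp}) gives $N^{(k)}(1,1)\to1$. The lower one shows that $N^{(k)}(1,4)<2$ is impossible. By
(c), there is $\phi\in\Phi$ with $\phi(1)=0$ and $\phi(4)\geq1$, contrary to the first statement.
\end{proof}

\subsection{Proof of Proposition~\ref{index}}

Convergence of functions on $\R_+$ is understood as locally uniform. Let $\cg$ be the set of functions $\psi$ such
that, for each $\lambda>0$, $\lambda\psi$ is a limit of finite sums of elements of $\Phi$. This is a closed convex
cone, invariant under dilations. Its elements are convex and non-decreasing, vanish at $0$, and satisfy
$\psi(2t)\leq D\psi(t)$. Put $\cg_1=\{\psi\in\cg:\psi(1)=1\}$. We shall use the following observation:
\begin{equation}\label{inf}
\begin{array}{l}\text{if $\phi_k\in\Phi\setminus\{0\}$ and $\phi_k(1)\to0$, then a subsequence}\\
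\text{of $\phi_k/\phi_k(1)$ converges to an element of $\cg_1$.}\end{array}
\end{equation}
Indeed, Lemma~\ref{delta2} and convexity give a subsequence converging to some $\psi$, and along it
$\lfloor\lambda/\phi_k(1)\rfloor\phi_k\to\lambda\psi$. In particular, $\cg_1$ is non-empty. Define
$$
q=\inf\bigl\{\beta\in\R:\ \sup\{t^{-\beta}\psi(t):\psi\in\cg_1,\ t\geq1\}<\infty\bigr\}.
$$
Convexity and the doubling inequality show that $1\leq q<\infty$.

\medskip

{\bf Step 1: the function $t^q$ belongs to $\cg$.} The integrals $\int_1^\infty\psi(u)u^{-q-1}du$ are unbounded over
$\psi\in\cg_1$. Otherwise let $C$ be a bound, fix $\psi\in\cg_1$ and put $F(t)=\int_t^\infty\psi(u)u^{-q-1}du$.
Applying the bound to the dilations of $\psi$, we get $F(t)\leq Ct^{-q}\psi(t)=-CtF'(t)$. So $t^{1/C}F(t)$ is
non-increasing, and
$$
q^{-1}t^{-q}\psi(t)\leq F(t)\leq Ct^{-1/C}\quad\text{for }t\geq1.
$$
This contradicts the definition of $q$.

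By monotone convergence there are $\psi_k\in\cg_1$ and $\beta_k>q$ such that $\beta_k\to q$ and
$I_k=\int_1^\infty\psi_k(u)u^{-\beta_k-1}du\to\infty$. These integrals are finite because $\beta_k>q$. The functions
$$
\frac1{I_k}\int_1^\infty\psi_k(ut)u^{-\beta_k-1}du=t^{\beta_k}\Bigl(1-\frac1{I_k}\int_1^t\psi_k(u)u^{-\beta_k-1}du\Bigr)
$$
belong to $\cg$, as limits of Riemann sums. The $\psi_k$ are uniformly bounded on bounded sets, so the right-hand side
tends to $t^q$ for each $t>0$. By monotonicity the convergence is locally uniform on $\R_+$.

\medskip

{\bf Step 2: $N_q$ is a type.} For each $k$, choose a finite sum of elements of $\Phi$ which differs from $t^q/(qk)$ by
at most $k^{-2}$ on $[0,k]$. Let $N^{(k)}$ be the composition of the corresponding types. By (\ref{comp}),
$N^{(k)}(1,t)\to1$ and then $k(N^{(k)}(1,t)-1)\to t^q/q$, locally uniformly in $t$. By homogeneity, for each $t$,
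$$
k\bigl(N^{(k)}(s,t)^q-s^q\bigr)\to t^q
$$
uniformly for $s$ in compact subsets of $(0,\infty)$. Fix $s>0$ and iterate the map $N^{(k)}(\cdot,t)$ $k$ times, starting
at $s$. For large $k$ the iterates remain in $[s,(s^q+t^q+1)^{1/q}]$, and each step adds $t^q/k+o(1/k)$ to the $q$-th power.
So the $k$-fold composition of $N^{(k)}$ tends to $N_q(s,t)$. By (c) and continuity, $N_q$ is a type.

\medskip

{\bf Step 3: the estimate (\ref{low}).} Let $\beta>q$. There is $R\geq2$ such that $\psi(R)<R^\beta$ for all $\psi\in\cg_1$. By
(\ref{inf}), there is $\eta\in(0,1]$ such that $\phi(R)\leq R^\beta\phi(1)$ whenever $\phi\in\Phi$ and $\phi(1)<\eta$. By (a),
$$
\phi(Rt)\leq R^\beta\phi(t)\quad\text{whenever $\phi\in\Phi$ and $\phi(t)<\eta$.}
$$
Let $N$ be normalized and $0<t\leq1$. Let $j\geq0$ be the least integer with $\phi_N(R^jt)\geq\eta$. Since
$\phi_N(2)\geq N(0,2)-1=1$, we have $R^jt\leq2R$. Therefore $\eta\leq R^{j\beta}\phi_N(t)\leq(2R/t)^\beta\phi_N(t)$, which is
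(\ref{low}). Proposition~\ref{index} is proved.

\begin{lemma}\label{dual} Suppose that $X^*$ also has property $(M)$. Let $q=q(X)$ and $r=q(X^*)$. Then
$\frac1q+\frac1r\leq1$.
\end{lemma}

\begin{proof} Let $\{f_n\}$ generate $N_r$ in $X^*$. Fix a unit functional $g$, $t>0$ and $\beta>q$. Choose unit vectors norming
$g+tf_n$. After passing to a subsequence, they have the form $z+u_n$, where $\{u_n\}$ generates a type $N$. Put
$\theta=N(0,1)$. Then $\theta\leq1$, $\|z\|\leq1$ and, by (\ref{low}),
$$
1=N(\|z\|,1)\geq N(1,1)-(1-\|z\|)\geq\|z\|+c_\beta\theta^\beta.
$$
Hence
$$
(1+t^r)^{1/r}=\lim(g+tf_n)(z+u_n)\leq\|z\|+t\theta\leq1+t\theta-c_\beta\theta^\beta\leq1+Ct^{\beta/(\beta-1)},
$$
where $C$ does not depend on $t$. Letting $t\to0$, we get $\frac1\beta+\frac1r\leq1$. Now let $\beta\downarrow q$.
\end{proof}

\section{An operator interchanging blocks}\label{sW}

The following proposition is the central step of the proof. It does not involve the class $\cv$.

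\begin{proposition}\label{swap} Let $Y$ be a separable reflexive space with the CAP and property $(M)$, and let $e\in Y$ be a unit
vector. Let $1<p\leq q<\infty$ and $\frac1p+\frac1r=1$. Put $\kappa=1$ if $p=q$ and $\kappa=2$ if $p<q$. Suppose that $N_q$ is a
type of $Y$ and $N_r$ is a type of $Y^*$. Let $N$ be a normalized type of $Y$, $s>0$ and $c>1$.

Then there is $\delta\in(0,1]$ such that for each $\epsilon>0$ there is an invertible $W\in L(Y)$ with
\begin{equation}\label{W1}
\|W\|_e\geq\frac{N_q(\kappa s,1)}{N(s,1)}-\epsilon
\end{equation}
and
\begin{equation}\label{W2}
\|e+Wz_n\|\leq\|e+cz_n\|+\epsilon+o(1)
\end{equation}
for every weakly null sequence $\{z_n\}$ with $\|z_n\|\leq\delta$.
\end{proposition}

\begin{proof} By the choice of $\kappa$, there is $\delta\in(0,1]$ such that
\begin{equation}\label{del}
(1+\kappa^q\theta^q)^{1/q}\leq(1+c^p\theta^p)^{1/p}\leq c\quad\text{for }0\leq\theta\leq2\delta.
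\end{equation}
Fix $e^*\in Y^*$ with $\|e^*\|=e^*(e)=1$, and take $\{K_n\}$ from Lemma~\ref{cut}. Let $\{x_n\}$, $\{\tilde v_n\}$ and $\{f_n\}$ be
sequences of unit vectors generating $N$, $N_q$ and $N_r$ respectively. Choose unit vectors $w_n\in Y$ with $f_n(w_n)=1$. They are
weakly null by Lemma~\ref{norming}, applied to $Y^*$.

\medskip

{\bf Step 1: the blocks.} Let
$$
\Lambda_n=\{(\alpha e^*+\beta f_n)\otimes e:|\alpha|^r+|\beta|^r\leq1\}.
$$
This is a compact subset of $\kk(Y)$, and $\max_{L\in\Lambda_n}\|L\|\to1$. For each $n$ we choose four indices $i,k,j,m\geq n$, in this
order.

First choose $i$ so that $\|K_lw_n-w_n\|<1/n$ for all $l\geq i$ and
$$
\|L+I-K_i\|<\max\{1,\|L\|\}+1/n\quad\text{for all }L\in\Lambda_n.
$$
This is possible by (\ref{cuteq}) and the compactness of $\Lambda_n$. Next choose $k$ so that
$$
\|K_ix_k\|+|f_n(x_k)|+\bigl|\|sw_n+x_k\|-N(s,1)\bigr|<1/n.
$$
Then choose $j>i$ so that $\|K_jx_k-x_k\|<1/n$, $\|K_i+I-K_j\|<1+1/n$ and
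$$
\|(K_j-I)(L-K_i)\|<1/n\quad\text{for all }L\in\Lambda_n.
$$
Put $A_n=K_j-K_i$ and $y_n=sw_n+x_k$. Finally, using the compactness of $A_n$, choose $m$ so that $v_n=\tilde v_m$ satisfies
$\|A_nv_n\|+|f_n(v_n)|<1/n$ and
\begin{equation}\label{vn}
\bigl|\|y+\lambda v_n\|-N_q(\|y\|,|\lambda|)\bigr|<1/n
\end{equation}
whenever $|\lambda|\leq n$ and $y=\alpha e+A_nz$ with $|\alpha|\leq1$, $\|z\|\leq n$. Define
$$
B_n=A_n+\kappa f_n\otimes v_n.
$$
Thus $B_n$ keeps the middle block $A_nz$ of a vector $z$, and transfers the coefficient $f_n(z)$ from a position before this block to a
position after it.

The operators $A_n$ and $B_n$ are compact, uniformly bounded and tend to zero $*$-strongly. In particular, they map any bounded sequence,
term by term, to a weakly null one. Also $\|I-A_n\|\leq1+1/n$. The sequence $\{y_n\}$ is weakly null, $\|A_ny_n\|\to1$ and
$f_n(y_n)\to s$. Hence, by (\ref{vn}),
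\begin{equation}\label{test}
\|y_n\|\to N(s,1)\quad\text{and}\quad\|B_ny_n\|\to N_q(\kappa s,1).
\end{equation}
Since $L+A_n=K_j(L+I-K_i)-(K_j-I)(L-K_i)$, we have $\max_{L\in\Lambda_n}\|L+A_n\|\leq1+o(1)$. Choosing $\alpha$ and $\beta$ so as to get
equality in H\"older's inequality, we obtain, uniformly in $z\in Y$,
\begin{equation}\label{source}
\bigl\|(|e^*(z)|^p+|f_n(z)|^p)^{1/p}e+A_nz\bigr\|\leq(1+o(1))\|z\|.
\end{equation}

\medskip

{\bf Step 2: small perturbations of $e$.} We claim that
\begin{equation}\label{dom}
\|e+B_nu_n\|\leq\|e+cu_n\|+o(1)\quad\text{if $\{u_n\}$ is weakly null and $\limsup\|u_n\|\leq2\delta$.}
\end{equation}
It suffices to check this along subsequences for which $|f_n(u_n)|\to\theta\leq2\delta$ and $\{A_nu_n\}$ generates a type $N'$. Put
$\sigma=(1+c^p\theta^p)^{1/p}$. Apply (\ref{source}) to $z=e+cu_n$. Since $\sigma\leq c$,
$$
\liminf\|e+cu_n\|\geq N'(\sigma,c)\geq\sigma N'(1,1).
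$$
On the other hand, (\ref{vn}), (\ref{del}) and the inequality $N'(1,1)\geq1$ give
$$
\lim\|e+B_nu_n\|=\bigl(N'(1,1)^q+\kappa^q\theta^q\bigr)^{1/q}\leq\sigma N'(1,1).
$$
This proves (\ref{dom}). It also holds along any subsequence of indices, since the missing $u_n$ can be set equal to zero.

\medskip

{\bf Step 3: adding a block.} Let $Z=\{z\in\ker e^*:\|z\|\leq2\delta\}$. For $T\in L(Y)$ put
$$
d(T)=\sup_{z\in Z}\bigl(\|e+Tz\|-\|e+cz\|\bigr).
$$
Since $0\in Z$ and $\|e+cz\|\geq1$ on $Z$, we have $d(T)\geq0$ and $d(0)=0$. We claim that for every $K\in\kk(Y)$,
\begin{equation}\label{glue}
\limsup_{n\to\infty}d(K+B_n)\leq d(K)\quad\text{and}\quad\limsup_{n\to\infty}\|I+K-A_n\|\leq\|I+K\|.
\end{equation}

For the first inequality, take any $z_n\in Z$. Passing to a subsequence, write $z_n=z+u_n$ with $z\in Z$ and $\{u_n\}$ weakly null. By
(\ref{M1}), $\limsup\|u_n\|\leq2\delta$. Put $a=\|e+cz\|\geq1$, so that $\|e+Kz\|\leq a+d(K)$. Using (\ref{M1}), then (\ref{dom}) for
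$u_n/a$, and then $(M)$, we get
\begin{align*}
\|e+(K+B_n)z_n\|&=\|e+Kz+B_nu_n\|+o(1)\\
&\leq\|ae+B_nu_n\|+d(K)+o(1)\\
&\leq\|ae+cu_n\|+d(K)+o(1)=\|e+cz_n\|+d(K)+o(1).
\end{align*}

For the second inequality, let $\rho=\|I+K\|\geq1$ and consider unit vectors $z+u_n$ with $\{u_n\}$ weakly null. By (\ref{M1}) and
(\ref{M2}),
\begin{align*}
\|(I+K-A_n)(z+u_n)\|&=\|(I+K)z+(I-A_n)u_n\|+o(1)\\
&\leq\|\rho z+(I-A_n)u_n\|+o(1)\\
&=\|(I-A_n)(\rho z+u_n)\|+o(1)\\
&\leq\|\rho z+u_n\|+o(1)\leq\rho+o(1).
\end{align*}

\medskip

{\bf Step 4: the operator.} Put $\eta=\epsilon/2$ and fix a countable dense set $D_0\subset Y$ containing $e$. By (\ref{glue}) and Step~1,
we can inductively select a subsequence of the indices such that, after relabelling,
\begin{align}
&d(B_1+\dots+B_n)<\eta,\quad\|I-A_1-\dots-A_n\|<1+\eta/2&&\text{for all $n$},\label{s1}\\
&\|A_nv_k\|+|f_n(v_k)|\leq2^{-n-k}&&\text{for all $n$ and $k$},\label{s2}\\
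&\|B_ny_k\|\leq2^{-n-k}&&\text{for $n\neq k$},\label{s3}\\
&\textstyle\sum_n(\|A_nz\|+|f_n(z)|)<\infty&&\text{for $z\in D_0$}.\label{s4}
\end{align}
For (\ref{s2}) and (\ref{s3}), note that the left-hand sides tend to zero when one index is fixed and the other tends to infinity. The one
in (\ref{s2}) also tends to zero along $n=k$.

By (\ref{s1}), the partial sums of $\sum A_n$ are bounded. Those of $\sum B_n$ are bounded on $Z$ by (\ref{s1}) and at $e$ by (\ref{s4}), so
they are bounded in norm too. In view of (\ref{s4}), the series
$$
P=\sum A_n,\qquad S=\sum B_n,\qquad V=S-P=\kappa\sum f_n\otimes v_n
$$
converge strongly. We have $d(S)\leq\eta$ and $\|I-P\|\leq1+\eta/2$. Moreover, $Sy_k-B_ky_k\to0$ by (\ref{s3}). Since $\{y_k\}$ is weakly null,
(\ref{test}) implies that
$$
\|S\|_e\geq N_q(\kappa s,1)/N(s,1).
$$

By (\ref{s2}), $\sum(\|Pv_k\|+\|Vv_k\|)<\infty$. So $PV$ and $V^2$ are compact. Consequently $I+tV$ is Fredholm for all real $t$, and has index
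zero by continuity of the index. The operator $\eta I+P=(1+\eta)I-(I-P)$ is invertible. Hence
$$
\eta I+S=(\eta I+P)(I+\eta^{-1}V)-\eta^{-1}PV
$$
is Fredholm of index zero. Adding a suitable finite rank operator to it, we obtain an invertible operator $W$, which satisfies (\ref{W1}).

Finally, let $\{z_n\}$ be weakly null with $\|z_n\|\leq\delta$. Then $z_n-e^*(z_n)e\in Z$ and $e^*(z_n)\to0$. Therefore
$$
\|e+Wz_n\|\leq\|e+Sz_n\|+\eta\delta+o(1)\leq\|e+cz_n\|+\eta+\eta\delta+o(1),
$$
which gives (\ref{W2}).
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{her}}

\begin{lemma}\label{lower} Let $X\in\cv$ be infinite dimensional and have the CAP. Suppose that $1<q,r<\infty$, $\frac1q+\frac1r\leq1$, $N_q$ is
a type of $X$ and $N_r$ is a type of $X^*$. Then $\frac1q+\frac1r=1$ and $N\geq N_q$ for each normalized type $N$ of $X$.
\end{lemma}

\begin{proof} By Lemmas~\ref{refl} and~\ref{M}, $X$ is reflexive and has property $(M)$. Let $p=r/(r-1)\leq q$ and define $\kappa$ as in
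Proposition~\ref{swap}. It suffices to prove that
\begin{equation}\label{goal}
N(s,1)\geq N_q(\kappa s,1)\quad\text{for all $s>0$ and all normalized types $N$.}
\end{equation}
Indeed, since $N(s,1)\leq s+1$, this forces $\kappa=1$, that is, $p=q$. Then $N\geq N_q$ by homogeneity.

Suppose that (\ref{goal}) fails for some $N$ and $s$. Choose $c>1$ with $c^2<N_q(\kappa s,1)/N(s,1)$, and fix a unit vector $e$. Take $Q$ and
$K_n$ from Lemma~\ref{proj}, so that $Q$ fixes $e$ and sequences generating $N$ and $N_q$, while $Q^*$ fixes a sequence generating $N_r$. The
dual of $Y=QX$ is isometric to $Q^*X^*$. So Proposition~\ref{swap} applies to $Y$ and provides a number $\delta\in(0,1]$.

By (\ref{low}), the infimum $b$ of $\phi_{N'}(\delta)$ over all normalized types $N'$ of $X$ is positive. Choose $\epsilon>0$ so small that
$$
3\epsilon<\min\{1,(c-1)b\}
$$
and the corresponding operator $W\in L(Y)$ satisfies $\|W\|_e\geq c^2$.

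Pick $t\in(0,1)$ with $(1-t)\|W\|\leq\epsilon$ and consider the following operators on $X$:
$$
T_n=W(Q-tK_n)+\epsilon(I-Q).
$$
They converge strongly to an operator of norm at most $3\epsilon<1$. Each of their convex series has the form
$$
T=W(Q-tK)+\epsilon(I-Q),
$$
where $K=QKQ$ is a compact contraction. Such a $T$ is invertible. Its restriction to $Y$ is a compact perturbation of $W$, so $\|T\|\geq c^2$.
By Lemma~\ref{simons}, one of these operators $T$ does not attain its norm.

Lemma~\ref{alt} now gives $A$ with $\|A\|=1$ and a weakly null sequence of unit vectors $z_n$ such that $ATz_n-\|T\|z_n\to0$. We may assume that
$\{z_n\}$ generates a normalized type $N'$; write $\phi=\phi_{N'}$. We use (\ref{M3}), the compactness of $K$, (\ref{W2}) for the sequence
$\delta Qz_n$, and the equality $Qe=e$, in this order:
\begin{align*}
1+\phi(c^2\delta)&\leq1+\phi(\|T\|\delta)=\lim\|e+\delta ATz_n\|\\
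&\leq\limsup\|e+\delta Tz_n\|\\
&\leq\limsup\|e+\delta WQz_n\|+2\epsilon\\
&\leq\limsup\|e+c\delta Qz_n\|+3\epsilon\leq1+\phi(c\delta)+3\epsilon.
\end{align*}
By convexity, $\phi(c^2\delta)\geq c\,\phi(c\delta)$. Hence $(c-1)b\leq(c-1)\phi(c\delta)\leq3\epsilon$, which contradicts the choice of
$\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We saw in the introduction that (\ref{main}.2) implies (\ref{main}.1), and that (\ref{main}.1) is equivalent to (\ref{main}.5) in the complex
case. By Proposition~\ref{suff}, (\ref{main}.3) implies (\ref{main}.2). By Proposition~\ref{emb}, (\ref{main}.3) is equivalent to (\ref{main}.4).
It remains to show that a space $X\in\cv$ with the CAP is a $p$-space for some $p$. We may assume that $X$ is infinite dimensional.

By Section~\ref{sM}, both $X$ and $X^*$ are reflexive, belong to $\cv$, and have the CAP and property $(M)$. Put $q=q(X)$ and $r=q(X^*)$. By
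Lemma~\ref{dual}, $\frac1q+\frac1r\leq1$, and in particular $1<q,r<\infty$. We apply Lemma~\ref{lower} to $X$, and then to $X^*$ with $q$ and $r$
interchanged. It follows that $\frac1q+\frac1r=1$, that all normalized types of $X$ dominate $N_q$, and that all normalized types of $X^*$ dominate
$N_r$.

Let $\{u_n\}$ generate a normalized type $N$ of $X$ and let $x\in X$. After passing to a subsequence, we can choose unit functionals $g+h_n$ norming
$x+u_n$, with $\{h_n\}$ weakly null and generating a type. Put $\theta=\lim\|h_n\|$. The lower estimate in $X^*$ gives $\|g\|^r+\theta^r\leq1$. By
H\"older's inequality,
$$
N(\|x\|,1)=\lim\bigl(g(x)+h_n(u_n)\bigr)\leq\|g\|\|x\|+\theta\leq N_q(\|x\|,1).
$$
Thus $N_q$ is the only normalized type of $X$. Every weakly null sequence has a subsequence which generates a type, so $X$ is a $q$-space. This
proves Theorem~\ref{main}. Corollary~\ref{iso} follows at once, since the CAP is an isomorphic invariant.

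\subsection{Proof of Theorem~\ref{her}}

Closed subspaces of $p$-spaces are $p$-spaces, and they belong to $\cv$ by Proposition~\ref{suff}.

Conversely, let $X$ be infinite dimensional and let all its non-zero closed subspaces belong to $\cv$. By Lemma~\ref{refl}, $X$ is reflexive. Fix a
weakly null basic sequence of unit vectors $v_n$. By Theorem~\ref{main}, its closed span is a $p$-space for some $p$. In particular,
$\lim_n\lim_m\|v_n+v_m\|=2^{1/p}$.

Suppose that $X$ is not a $p$-space. Then there are $x\neq0$ and a weakly null sequence $\{u_n\}$, bounded away from zero, such that
$\|x+u_n\|^p-\|x\|^p-\|u_n\|^p$ converges to a non-zero number. Mazur's selection procedure gives subsequences for which
$$
x,\ u_{n_1},\ v_{m_1},\ u_{n_2},\ v_{m_2},\ \dots
$$
is a basic sequence. Its closed span has the CAP, and so is a $q$-space for some $q$ by Theorem~\ref{main}. Since it contains the vectors $v_{m_k}$,
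we have $2^{1/q}=2^{1/p}$. This contradicts the choice of $x$ and $\{u_n\}$.

\section{Concluding remarks}\label{rem}

\noindent{\bf 1. }\ Theorem~\ref{main} cannot be proved by testing (\ref{ps}) on compact operators. To see this we use a construction of Kalton
\cite{K}; closely related spaces appear in \cite{GMPZ}. Fix $0<\theta<1$. For $x\in\ell_2$ put $\|x\|=\lim\rho_n$, where
$$
\rho_0=0,\qquad\rho_n=\max\bigl\{|x_n|,(\rho_{n-1}^2+\theta^2|x_n|^2)^{1/2}\bigr\}.
$$
Then $\theta\|x\|_2\leq\|x\|\leq\|x\|_2$. If $u$ is supported to the right of $x$, then $\|x+u\|$ depends on $x$ only through $\|x\|$. So the space has
property $(M)$.

By (\ref{M1}) and (\ref{M2}), $\|y+u_n\|\leq\max\{1,\|y\|/\|x\|\}\|x+u_n\|+o(1)$ for $x\neq0$ and weakly null $\{u_n\}$. This means that the space is
tame in the sense of \cite{Shk}. In the complex case, (\ref{ps}) therefore holds for all compact operators, by \cite[Propositions~1.3 and~7.1]{Shk}.
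Since the canonical basis is $1$-unconditional, the compact operators form an $M$-ideal \cite{K}, and so the space also has the compact perturbation
property, see \cite{HK}.

However, $\|se_1+e_n\|=1$ for $n\geq2$ and $0\leq s\leq\sqrt{1-\theta^2}$. Hence the space is not a $p$-space, and by Theorem~\ref{main} it is not in
$\cv$.

\bigskip

\noindent{\bf 2. }\ We do not classify the spaces in $\cv$ which fail the CAP. Such a classification would have to decide whether there is an infinite
dimensional space on which every operator attains its norm, a question asked in \cite[Problem~8]{KOS}; see also \cite{DJM}. Indeed, such a space belongs
to $\cv$, by the first paragraph of the proof of Proposition~\ref{suff}.

On the other hand, it cannot be a $p$-space. In an infinite dimensional $p$-space, run the construction from that proof with $S=I$ and any weakly null
sequence of unit vectors. The resulting series converges strongly. Its tails tend to zero strongly and differ from $A$ by compact operators, while
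$\|A\|_e=1$. So Lemma~\ref{simons} produces an operator which does not attain its norm.

\end{document}
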